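\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[round]{natbib}

\renewcommand{\phi}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\existsi}{\mathord{\exists\hspace{-.4em}\exists}}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\inqbq}{\ensuremath{\mathsf{InqBQ}}}
\newcommand{\inqwq}{\ensuremath{\mathsf{InqWQ}}}
\newcommand{\dep}[2]{\mathord{=}(#1,#2)}
\newcommand{\Fin}{\mathrm{Fin}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Weak inquisitive first-order logic satisfies a Lindstr\"om theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
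Inquisitive first-order logic was recently shown to be neither compact nor recursively axiomatizable. Its weak fragment \inqwq, which lacks the inquisitive existential quantifier, has both properties. Which further questions can be added to this fragment without giving up either implication or the meta-theory of first-order logic?

We show that none can. Every abstract inquisitive logic that has the downward L\"owenheim--Skolem property, and is either compact or recursively axiomatizable, is equivalent to \inqwq. For a question with first-order support conditions we prove a dichotomy: either it is definable in \inqwq, or adding it destroys the countable model property, as well as compactness and axiomatizability over full models. Finally, we consider logics in which implication is restricted, and determine which first-order questions are safe as antecedents and which as consequents.
\end{abstract}

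\section{Introduction}

Inquisitive logic \citep{Ciardelli:23} treats statements and questions in a single semantics. Formulas are evaluated at \emph{information states}, that is, sets of possible worlds. A state supports a statement if it establishes that the statement is true, and it supports a question if it settles the question. Much of the interest of this approach comes from implication. An implication between two questions says that every way of settling the first also settles the second, so that dependence between questions is expressed by an ordinary connective, one for which the deduction theorem holds.

The standard first-order system, \inqbq, adds two operators to classical logic. Inquisitive disjunction, $\lori$, yields polar questions $?\alpha$ and mention-all questions such as $\forall x?Px$, which asks for the extension of $P$. The inquisitive existential quantifier, $\existsi$, yields mention-some questions such as $\existsi xPx$, which asks for an instance of $P$. The system with $\lori$ alone is called \emph{weak} inquisitive first-order logic, \inqwq.

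It was long open whether \inqbq\ has the meta-theory of first-order logic. Two fragments were shown to have it: the \emph{clant} fragment, in which antecedents are classical \citep{Grilletti:21}, and the \emph{rex} fragment, which includes \inqwq\ and allows $\existsi$ inside antecedents \citep{CG:22}. Complete proof systems for \inqwq\ are available \citep[see][]{LitakSano:25,CC:26}. But \citet{KC:26} found a sentence of \inqbq\ with no first-order translation, and \citet{CK:26} proved that \inqbq\ is neither compact nor recursively axiomatizable. \citet{EK:26} then showed that a related team logic with implication has a validity problem equivalent to that of second-order logic.

Ciardelli and Kontinen observe that the effect of implication depends on which questions a logic can express, and they single out the search for well-behaved fragments as a pressing task. We divide this task into two problems.

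\begin{itemize}
\item \textbf{Open Question 1: Maximality}\\
Which questions can be added to \inqwq, with implication left unrestricted, without losing the meta-theory of first-order logic? Is there a strongest logic of this kind?
\item \textbf{Open Question 2: Restricted implication}\\
If mention-some questions are to be kept, which implications can be allowed? In particular, as Ciardelli and Kontinen ask, do the clant and rex fragments have a well-behaved common extension, and is it enough to forbid left-nested implications?
\end{itemize}

Our main result answers the first question by an analogue of the theorems of \citet{Lindstrom:69}. Call an \emph{inquisitive logic} any system of persistent properties of information states that is closed under substitution and under the operators of \inqwq. It need not be a fragment of \inqbq. We prove the following.

\begin{enumerate}
\item An inquisitive logic that has the downward L\"owenheim--Skolem property, and is compact or recursively axiomatizable, is equivalent to \inqwq\ (Theorem~\ref{thm:lindstrom}).
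\item Inside \inqbq, the L\"owenheim--Skolem hypothesis can be dropped if compactness is required over the \emph{full} models of Ciardelli and Kontinen (Corollary~\ref{cor:full}).
\item If a question has first-order support conditions but is not definable in \inqwq, then adding it to \inqwq\ destroys each of three properties: the countable model property, compactness over full models, and axiomatizability over full models (Theorem~\ref{thm:dichotomy}).
\end{enumerate}

Thus the failures discovered for \inqbq\ cannot be repaired by replacing $\existsi$ with some weaker operator while keeping a first-order meta-theory. As for Open Question 2, we characterize the first-order questions that always yield a first-order implication when used as consequents, and those that do so when used as antecedents. This gives a common extension of clant and rex. Forbidding left-nesting, on the other hand, turns out not to be enough.

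The difficulty in the proofs is that support is preserved when worlds are removed. A premise therefore cannot say that a world exists, and there is no classical negation of the kind used in Lindstr\"om's argument. Ciardelli and Kontinen obtain the worlds they need from the failure of a mention-some question, but an arbitrary inquisitive logic need not contain one. We work instead with the failure of an arbitrary sentence $\phi$, and show that it must always be witnessed by a bounded finite number of worlds. Once this is known, Lindstr\"om's argument can be applied to those worlds. For the third result we need a further idea. We write down premises which, in a countable model, force the states supporting $\phi$ to include a copy of an iterated Fr\'echet ideal. A lower bound in the Borel hierarchy then lets us simulate a mention-some question by means of $\phi$.

Several earlier results are related to ours. \citet{HPQ:24} prove a Lindstr\"om theorem for the team logic \textsf{FOT}, which has a form of classical negation and lacks our implication. \citet{OBZ:21} prove one for intuitionistic first-order logic, assuming preservation under asimulations. \citet{SV:20} show that maximality can fail in the absence of negation. \citet{Galliani:19} determines which relativizable downward closed dependence atoms keep all sentences first-order in team semantics, and our analysis of antecedents is in the same spirit. \citet{Barlag:26} show that a quantifier-free formula of dependence logic is first-order exactly when its failures have bounded witnesses. Techniques that we borrow are credited where they are used.

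Section~\ref{sec:background} fixes the framework, and Section~\ref{sec:complete} determines the expressive power of \inqwq. Sections~\ref{sec:lindstrom}, \ref{sec:full} and \ref{sec:dichotomy} prove the three results listed above. Section~\ref{sec:restricted} deals with restricted implication, and Section~\ref{sec:conclusion} states the problems that remain.

\section{Background}\label{sec:background}

We recall \inqbq, following \citet{Ciardelli:23}, and then define abstract inquisitive logics. For the classical model theory used below, see \citet{ChangKeisler:90}.

\paragraph{Syntax.} Signatures consist of predicate symbols, and equality is always available. The formulas of \inqbq\ are given by
$$\phi\;::=\;P\bar x\mid x=y\mid\bot\mid\phi\land\phi\mid\phi\lori\phi\mid\phi\to\phi\mid\forall x\phi\mid\existsi x\phi .$$
A formula without $\lori$ and $\existsi$ is \emph{classical}. We put $\neg\phi:=\phi\to\bot$ and $?\phi:=\phi\lori\neg\phi$, and define $\lor$ and $\exists$ from $\neg,\land,\forall$ as in classical logic. A formula is in \inqwq\ if it does not contain $\existsi$, is \emph{rex} if $\existsi$ occurs only inside antecedents, and is \emph{clant} if all its antecedents are classical. Inside classical formulas we also write constants and function symbols. These abbreviate predicates that are functional at each world.

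\paragraph{Models and semantics.} A \emph{model} $M=(W,D,I)$ consists of a non-empty universe $W$ of worlds, a non-empty domain $D$, and a structure $M_w=(D,I_w)$ for each $w\in W$. Equality is identity, so our models are the id-models of \citet{CK:26}. A model is \emph{countable} if $W$ and $D$ are. A \emph{submodel} is obtained by restricting both to non-empty subsets. Support at a state $s\subseteq W$ under an assignment $g$ is defined as follows:
\begin{itemize}
\item $s$ supports an atom iff the atom is true in $M_w$ for all $w\in s$;
\item $s$ supports $\bot$ iff $s=\emptyset$;
\item $s$ supports $\phi\land\psi$ iff it supports both conjuncts, and $\phi\lori\psi$ iff it supports some disjunct;
\item $s$ supports $\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $s$ supports $\forall x\phi$ (respectively $\existsi x\phi$) iff it supports $\phi$ under $g[x\mapsto d]$ for every (respectively some) $d\in D$.
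\end{itemize}
A state \emph{refutes} a formula if it does not support it. A model supports or refutes a formula when its universe does.

A classical formula $\alpha$ is supported iff it is true at each world of the state. Hence $s$ supports $\alpha\to\phi$ iff the set of $\alpha$-worlds in $s$ supports $\phi$. The sentence $\forall\bar x?P\bar x$ says that $P$ is \emph{rigid}, i.e., has the same extension throughout the state. For constants $a,b$, the sentence
$$\dep ba\;:=\;\forall x?(b=x)\to\forall x?(a=x)$$
says that worlds which agree on $b$ agree on $a$.

\paragraph{Abstract formulas.} An \emph{abstract formula} $\phi$ has a finite signature $\Sigma$, finitely many free variables, and a support relation on models whose signature includes $\Sigma$. We require that the empty state support $\phi$, and that the following hold.
\begin{quote}
Suppose that $M,s\models_g\phi$. Let $t$ be a state of a model $N$, and let $j$ be a bijection from the domain of $N$ to that of $M$ which, for each $v\in t$, is a $\Sigma$-isomorphism from $N_v$ to some $M_w$ with $w\in s$. Then $N,t\models_h\phi$ whenever $j\circ h$ and $g$ agree on the free variables of $\phi$.
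\end{quote}
In other words, support depends only on the isomorphism type of the set of $\Sigma$-structures in the state, and it is \emph{persistent}: it passes to substates. Every formula of \inqbq\ is an abstract formula, and the operators of \inqbq\ turn abstract formulas into abstract formulas. From now on, ``formula'' and ``sentence'' are meant in the abstract sense.

\paragraph{Inquisitive logics.} An \emph{interpretation} $\iota$ of $\Sigma$ consists of classical formulas $\delta(x,\bar z)$ and $\alpha_P(\bar x,\bar z)$ for $P\in\Sigma$. Suppose that, for given values of $\bar z$, the formula $\delta$ has the same non-empty extension $B$ at all worlds of a non-empty state $s$. Then $\iota$ defines a $\Sigma$-model with universe $s$ and domain $B$, in which $P$ is interpreted at each world by $\alpha_P$. The \emph{instance} $\phi^\iota(\bar z)$ of a $\Sigma$-sentence $\phi$ is supported at a non-empty state iff this model is defined and supports $\phi$. When $\delta$ is $Bx$ and each $\alpha_P$ is $P\bar x$, we write $\phi^B$.

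\begin{definition}
An \emph{inquisitive logic} is a class $L$ of formulas which, up to equivalence, contains the atoms and $\bot$, is closed under $\land,\lori,\to,\forall$, and contains all instances of its sentences. We say that $L$ is \emph{equivalent to} \inqwq\ if each of its sentences is equivalent to a sentence of \inqwq.
\end{definition}

For $\phi$ in \inqbq, the instance $\phi^\iota$ is equivalent to $\forall x?\delta\land\exists x\delta\land\phi'$, where $\phi'$ comes from $\phi$ by substituting the $\alpha_P$ and relativizing quantifiers to $\delta$. So \inqwq, the rex fragment and \inqbq\ are inquisitive logics, and \inqwq\ is the least one. For any sentence $Q$, let $\inqwq(Q)$ be the closure of the atoms, $\bot$ and the instances of $Q$ under $\land,\lori,\to,\forall$. Since interpretations compose, this is the least inquisitive logic containing $Q$.

\paragraph{Meta-theoretic properties.} A \emph{countermodel} to $\Phi\models\psi$ is a model that supports the sentences in $\Phi$ and refutes the sentence $\psi$. The entailment holds if there is no countermodel.

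\begin{definition}
Let $L$ be a class of formulas. Let $\chi,\psi$ range over its sentences and $\Phi$ over sets of these.
\begin{itemize}
\item $L$ is \emph{compact} if $\Phi\models\psi$ implies $\Phi_0\models\psi$ for some finite $\Phi_0\subseteq\Phi$.
\item $L$ is \emph{axiomatizable} if, for all $\chi,\psi$ and every finite signature, the classical sentences $\alpha$ of that signature with $\chi,\alpha\models\psi$ form a recursively enumerable set.
\item $L$ has the \emph{countable model property} if $\chi\models\psi$ has a countable countermodel whenever it has a countermodel.
\item $L$ has the \emph{L\"owenheim--Skolem property} if, in every countermodel to $\chi\models\psi$, any countable set of worlds and individuals is contained in a countable submodel that is again a countermodel.
\end{itemize}
\end{definition}

The last property implies the third. Our notion of axiomatizability makes no assumption about syntax, and it follows from the existence of any effective proof system that is sound and complete for finite entailments.

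\paragraph{Coherence and first-order definability.} For a cardinal $\kappa\ge1$, a formula is \emph{$\kappa$-coherent} if every state that refutes it has a refuting substate with at most $\kappa$ worlds \citep{Kontinen:13,CG:22}. It is \emph{finitely coherent} if it is $n$-coherent for some finite $n$. It has \emph{finite character} if every refuting state has a finite refuting substate.

A model $M$ can be viewed as a two-sorted structure $M^*$ with sorts $W$ and $D$, each predicate taking a world as an extra argument. A formula $\phi$ is \emph{first-order} if there is a two-sorted first-order formula $\phi^*$ such that $M\models_g\phi\iff M^*\models_g\phi^*$ for all $M$ and $g$. If this is required only for models with at most $n$ worlds, we say that $\phi$ is \emph{first-order on $n$ worlds}. For example, $\existsi xPx$ is first-order but not finitely coherent.

That a definable state supports a first-order formula is again a first-order statement: either the state is empty, or $\phi^*$ holds with its world quantifiers restricted to the state. In the same way, an $n$-coherent formula that is first-order on $n$ worlds is first-order. By the classical theorems, any class of first-order formulas has all four properties defined above.

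\begin{proposition}[\citealp{CG:22}]\label{prop:CG}
Every rex formula is finitely coherent. Every formula of \inqbq\ is first-order on $n$ worlds, for each finite $n$. Consequently rex formulas are first-order, and their translations can be computed.
\end{proposition}

\paragraph{Coded models.} Fix a $\Sigma$-sentence $\phi$. We will often place a $\Sigma$-model inside the domain of another model. It is then \emph{coded} by rigid predicates: $S$ for its universe, $B$ for its domain, and $\hat P(u,\bar x)$ for the extension of $P$ at $u\in S$. A subset of $S$ is \emph{small} if it supports $\phi$ in the coded model, and \emph{large} otherwise. For a term $t$, let $\phi[t]$ be the instance of $\phi$ given by $\delta=Bx$ and $\alpha_P=\hat P(t,\bar x)$. If $St$ holds throughout a state $s$, then
$$s\text{ supports }\phi[t]\iff\text{the set of values that $t$ takes in $s$ is small.}$$
When there are several coded models, or a family depending on a parameter, we write $S_y$, $B_y$ and $\phi_y[t]$.

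Our premises always tacitly say that the symbols we call rigid are rigid, that constants and function symbols are functional, and that the coded universes and the domains used in instances are non-empty. These conditions are expressed by clant sentences of \inqwq. Auxiliary symbols are always fresh.

\section{\inqwq\ is expressively complete for coherent questions}\label{sec:complete}

We begin with a converse to Proposition~\ref{prop:CG}. The idea is that finitely many different worlds can be told apart by finitely many individuals, and that classical negation can be simulated as long as none of these worlds is discarded.

Fix a finite signature $\Sigma$ and a tuple of variables $\bar z$. A \emph{pattern} is a conjunction containing, for each atom $P\bar u$ with $P\in\Sigma$ and $\bar u$ among $\bar z$, either that atom or its negation. Given distinct patterns $\tau_1,\dots,\tau_m$, put
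$$\gamma:=\bigvee_{i\le m}\tau_i\;\land\;\bigwedge_{i\le m}\Big(\tau_i\to\bigwedge_{P\in\Sigma}\forall\bar x?P\bar x\Big),\qquad \ee:=\neg\tau_1\lori\dots\lori\neg\tau_m .$$
Relative to these patterns and to values for $\bar z$, call a state \emph{exact} if it supports $\gamma$ and refutes $\ee$. This means that it contains exactly $m$ different $\Sigma$-structures, one for each $\tau_i$. An exact state $s$ determines an ordinary structure $\mathcal A_s$ on $D$, with a predicate $P^i$ for the extension of $P$ at the $\tau_i$-worlds. We translate first-order formulas about $\mathcal A_s$, written with $\neg,\land,\forall$ and without the variables $\bar z$, by
$$(P^i\bar x)^\circ=\tau_i\to P\bar x,\qquad (x=y)^\circ=(x=y),\qquad(\neg\sigma)^\circ=\sigma^\circ\to\ee,$$
letting the translation commute with $\land$ and $\forall$.

\begin{lemma}\label{lem:exact}
If $s$ is exact, then $s$ supports $\sigma^\circ$ under $g$ iff $\mathcal A_s\models_g\sigma$.
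\end{lemma}

\begin{proof}
We use induction on $\sigma$, for all exact states at once. Only negation needs comment. A substate $t\subseteq s$ that refutes $\ee$ is exact, and $\mathcal A_t=\mathcal A_s$. Moreover, $s$ is itself such a substate. So $s$ supports $\sigma^\circ\to\ee$ iff no such $t$ supports $\sigma^\circ$, which holds iff $\mathcal A_s\not\models_g\sigma$.
\end{proof}

\begin{theorem}\label{thm:complete}
A sentence $\phi$ is equivalent to a sentence of \inqwq\ iff, for some finite $n$, it is $n$-coherent and first-order on $n$ worlds.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:CG}. For the other, let $\Sigma$ be the signature of $\phi$. For $1\le m\le n$, expand the world quantifiers of $\phi^*$ into conjunctions and disjunctions over $\{1,\dots,m\}$. This gives a sentence $\sigma_m$ in the predicates $P^i$ which says that the $m$ structures they describe form a state supporting $\phi$. Let $r\ge1$ bound the arities in $\Sigma$, and let $\bar z$ have length $rn^2$. Let $\psi$ be the conjunction, over all $m\le n$ and all sequences of $m$ distinct patterns, of
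$$\forall\bar z\,(\gamma\to\sigma_m^\circ\lori\ee).$$
This is a sentence of \inqwq. By Lemma~\ref{lem:exact}, a state supports $\psi$ iff $\phi$ is supported by every substate that is exact for some such sequence and some values of $\bar z$. By persistence, $\phi$ entails $\psi$.

Conversely, let $s$ refute $\phi$. Then $\phi$ is refuted by a non-empty $t\subseteq s$ with at most $n$ worlds, and we may assume that these carry different $\Sigma$-structures. For each pair of them choose a tuple on which some predicate differs, and list all the chosen individuals as the values of $\bar z$. The worlds of $t$ now satisfy distinct patterns, and $t$ is exact for these. So $s$ refutes $\psi$.
\end{proof}

Together with Proposition~\ref{prop:CG}, this gives the following.

\begin{corollary}\label{cor:rex}
Every finitely coherent sentence of \inqbq, and in particular every rex sentence, is equivalent to a sentence of \inqwq.
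\end{corollary}

\section{\inqwq\ is maximal}\label{sec:lindstrom}

In this section we prove the Lindstr\"om theorem. We first isolate the mechanism by which \citet{CK:26} refute compactness and axiomatizability.

\begin{definition}
A \emph{finiteness test} is a pair of sentences $\chi,\psi$ with a unary predicate $V$ such that $V$ is rigid, non-empty and finite in every countermodel to $\chi\models\psi$, and for each $m\ge1$ there is a countermodel with $|V|=m$.
\end{definition}

\begin{lemma}\label{lem:test}
An inquisitive logic that contains a finiteness test is neither compact nor axiomatizable.
\end{lemma}

\begin{proof}
Together with $\chi$, the classical sentences ``$V$ has at least $m$ elements'' entail $\psi$, but no finite set of them does. Next, let $\alpha$ range over classical sentences in a fresh binary predicate, and let $\alpha_V$ be the relativization of $\alpha$ to $V$. Then $\chi,\alpha_V\models\psi$ iff $\alpha$ has no finite model. By \citet{Trakhtenbrot:50}, the set of such $\alpha$ is not recursively enumerable.
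\end{proof}

The next three lemmas lead from an arbitrary sentence to the hypotheses of Theorem~\ref{thm:complete}.

\begin{lemma}\label{lem:character}
In an inquisitive logic with the L\"owenheim--Skolem property, every sentence has finite character.
\end{lemma}

\begin{proof}
Suppose not. Then there are a sentence $\phi$ and a model $N$, with universe $S$ and domain $B$, such that $N$ refutes $\phi$ and all finite states of $N$ support $\phi$.

We first show that $N$ can be taken countable. Add to its domain a disjoint copy $F$ of the set of finite subsets of $S$. Interpret $B$ and $F$ as rigid predicates, and let the rigid predicate $U$ be the graph of union on $F$. Let $Ey$ be true at $w$ iff $y\in F$ and $w\in y$. The resulting model refutes $\phi^B$ and supports
$$\forall y(Ey\to\phi^B),\qquad\exists yEy,\qquad\forall y\forall z(Fy\land Fz\to\exists u\,Uyzu).$$
Take a countable submodel that does the same. By the last two premises, each of its finite states is included in a member of $F$ that belongs to the submodel. By the first premise, each finite state therefore supports $\phi^B$. Restricting the domain of the submodel to $B$ gives the countable model we wanted.

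So let $B$ be countable and $S=\omega$. Define a model $M$ with universe $\omega\times\omega$, whose domain is the disjoint union of $B$ and $\omega^\omega$. At the world $(i,j)$, interpret the signature of $\phi$ on $B$ as at the world $i$ of $N$, and let $Gf$ be true iff $f\in\omega^\omega$ and $f(i)=j$. A state of $M$ supports $\phi^B$ iff its first projection supports $\phi$ in $N$. Consider
$$\chi\;:=\;\forall f(Gf\to\phi^B)\to\phi^B .$$
For every state $t$ there is a function $f$ whose graph meets each non-empty column of $t$. The intersection of $t$ with this graph has the same first projection as $t$. Hence $M$ supports $\chi$.

Apply the L\"owenheim--Skolem property to $M$, as a countermodel to $\chi\models\bot$. We get a countable submodel that supports $\chi$ and contains all the worlds and all of $B$. It contains only countably many functions, so there is $g\in\omega^\omega$ that agrees with each of them at only finitely many places. In the submodel, the graph of $g$ supports $\forall f(Gf\to\phi^B)$, because finite states support $\phi^B$. But it refutes $\phi^B$, because its first projection is $\omega$. This contradicts $\chi$.
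\end{proof}

\begin{lemma}\label{lem:bounded}
If an inquisitive logic contains a sentence $\phi$ that has finite character but is not finitely coherent, then it contains a finiteness test.
\end{lemma}

\begin{proof}
With $V$ rigid and $a$ a constant, put
$$\chi:=\exists xVx\land\forall x(Vx\land a\neq x\to\phi^B),\qquad\psi:=\phi^B .$$
In a countermodel, some finite state $t$ refutes $\phi^B$. By $\chi$, every element of $V$ is the value of $a$ at some world of $t$. So $V$ is finite.

Now let $m\ge1$. As $\phi$ is not $m$-coherent, some refuting state has no refuting substate of size at most $m$. By finite character it includes a minimal refuting state $t$, and $|t|>m$. Take $t$ as the universe, call the domain $B$, add a set $V$ of $m$ new individuals, and let $a$ map $t$ onto $V$. For $x\in V$, the worlds at which $a\neq x$ form a proper subset of $t$, which supports $\phi^B$ by minimality. So this is a countermodel with $|V|=m$.
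\end{proof}

The third lemma adapts Lindstr\"om's back-and-forth argument \citep[see][Ch.~XIII]{EFT:94}. Call a linear order \emph{discrete} if it has a last element and every element that is not least has an immediate predecessor. In an infinite discrete order, taking predecessors repeatedly from the last element produces an infinite descending sequence.

\begin{lemma}\label{lem:EF}
Let $L$ be an inquisitive logic with the countable model property, and let $n$ be finite. If some sentence $\phi$ of $L$ is not first-order on $n$ worlds, then $L$ contains a finiteness test.
\end{lemma}

\begin{proof}
For every $m$ there are models $N_0,N_1$ with at most $n$ worlds such that $N_0$ supports $\phi$, $N_1$ refutes $\phi$, and $N_0^*,N_1^*$ agree on all sentences of quantifier rank at most $m$. Otherwise $\phi$ would be defined on such models by a disjunction of some of the finitely many complete descriptions of rank $m$.

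Take rigid predicates coding two models $N_0,N_1$. Using further rigid predicates, and individuals as codes for partial maps, write a classical sentence $\sigma$ saying that:
\begin{itemize}
\item $(V,<)$ is a discrete order;
\item each $v\in V$ has a non-empty set $J_v$ of partial isomorphisms from $N_0^*$ to $N_1^*$;
\item if $u$ immediately precedes $v$, each map in $J_v$ extends to a map in $J_u$ with any prescribed element in its domain, and likewise for its range.
\end{itemize}
With rigid constants $c_1,\dots,c_n$, put $\nu:=(a\ne c_1)\lori\dots\lori(a\ne c_n)$ and
$$\chi:=\sigma\land\text{``$S_0=\{c_1,\dots,c_n\}$''}\land S_0a\land S_1b\land\phi_0[a],\qquad\psi:=\phi_1[b]\lori\nu .$$
For each $m\geq 1$, Fra\"iss\'e's theorem lets us code the pair of models found above in a structure satisfying $\sigma$ with $|V|=m$. Taking the universe $S_0\times S_1$, with $a$ and $b$ the two projections, gives a countermodel to $\chi\models\psi$.

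In any countermodel, $\nu$ is refuted, so $a$ takes every value in $S_0$. Hence $N_0$ supports $\phi$, while $N_1$ refutes it. In particular, $N_0^*$ and $N_1^*$ are not isomorphic. Suppose that $V$ is infinite in some countermodel. Expand it by a rigid injection of $V$ into a proper subset of $V$, and add to $\chi$ the classical sentence describing this injection. The countable model property yields a countable countermodel in which $V$ is infinite. There, the union of the $J_v$ along an infinite sequence of successive predecessors is a back-and-forth system between the countable structures $N_0^*$ and $N_1^*$. So they are isomorphic, a contradiction.
\end{proof}

\begin{theorem}[Lindstr\"om theorem for \inqwq]\label{thm:lindstrom}
For an inquisitive logic $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is equivalent to \inqwq;
\item $L$ has the L\"owenheim--Skolem property and is compact;
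\item $L$ has the L\"owenheim--Skolem property and is axiomatizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Sentences of \inqwq\ are first-order, so (1) implies (2) and (3). Assume (2) or (3), and let $\phi$ be a sentence of $L$. By Lemma~\ref{lem:test}, $L$ contains no finiteness test. By Lemma~\ref{lem:character}, $\phi$ has finite character. By Lemma~\ref{lem:bounded}, it is $n$-coherent for some finite $n$. By Lemma~\ref{lem:EF}, it is first-order on $n$ worlds. Theorem~\ref{thm:complete} now applies.
\end{proof}

This answers Open Question 1. Neither half of conditions (2) and (3) can simply be omitted. If $Q$ says that $P$ is infinite at every world, then $\inqwq(Q)$ has the L\"owenheim--Skolem property. If $Q$ says that $<$ is a linear order of cofinality $\omega$ at every world, then $\inqwq(Q)$ is compact and axiomatizable, by \citet{Shelah:75}. In both cases the reason is that all formulas are finitely coherent, and so translate into two-sorted logic with the corresponding generalized quantifier. Closure under implication cannot be omitted either, as the clant fragment shows.

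\section{Compactness over full models}\label{sec:full}

We now give up the L\"owenheim--Skolem property. Following \citet{CK:26}, fix constants $a,b$ and call a model \emph{full} if every pair of individuals is the value of $(a,b)$ at some world. They observe that the full models are exactly those that refute
$$\theta:=\existsi x\existsi y\neg(x=a\land y=b).$$
Compactness, axiomatizability and finiteness tests \emph{over full models} are defined by admitting only full countermodels. Lemma~\ref{lem:test} holds for these notions with the same proof.

Note that $\Phi$ entails $\psi$ over full models iff $\Phi\models\psi\lori\theta$. So an inquisitive logic is compact over full models as soon as it lies within a compact class of formulas that includes the clant fragment and is closed under $\lori$. The same goes for axiomatizability.

Given a sentence $\phi$, a coded model, and a rigid predicate $V$, define
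$$\beta(V)\;:=\;Sa\land Vb\land\dep ba\;\to\;\phi[a].$$
As in the finiteness sentence of \citet{KC:26}, the antecedent selects the graphs of functions.

\begin{lemma}\label{lem:size}
Suppose that every pair in $S\times V$ is the value of $(a,b)$ at some world of $M$. Then $M$ supports $\beta(V)$ iff every subset of $S$ of cardinality at most $|V|$ is small.
\end{lemma}

\begin{proof}
A state supports the antecedent iff the values of $(b,a)$ in it form a partial function from $V$ to $S$. Every such function arises from some state. The state supports $\phi[a]$ iff the range of the function is small, and the possible ranges are the subsets of $S$ of cardinality at most $|V|$.
\end{proof}

We distinguish two ways in which finite coherence can fail. For the first, we use the fact that cardinals are well-ordered, as \citet{Lindstrom:66} did for the equicardinality quantifier.

\begin{lemma}\label{lem:unbounded}
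If an inquisitive logic contains a sentence $\phi$ that is not $\kappa$-coherent for any cardinal $\kappa$, then it contains a finiteness test over full models.
\end{lemma}

\begin{proof}
We use a rigid discrete order $(V,<)$ with last element $e$, a coded model for each $y\in V$, and a rigid binary function symbol, whose value at $f$ and $d$ we write $f(d)$. Let $\beta_y$ be the formula $\beta$ for the model with index $y$, and put
$$\zeta_y:=\forall f\big(S_y(f(a))\to\phi_y[f(a)]\big).$$
The conclusion of the test is $\zeta_e$. Its premise describes the order and adds
$$\forall x\forall y\big(Vx\land Vy\land x<y\to\beta_y(S_x)\big),\qquad\forall y\big(Vy\land\zeta_y\to\zeta_e\big).$$
A full countermodel refutes $\zeta_e$, and hence $\zeta_y$ for each $y\in V$. So each $S_y$ has a large subset, and is itself large. By Lemma~\ref{lem:size}, $x<y$ implies $|S_x|<|S_y|$. Thus $V$ is well-ordered. Being discrete, it is finite.

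Conversely, let $V=\{1,\dots,m\}$. By the hypothesis on $\phi$, we can successively choose models refuting $\phi$, with universes $S_1,\dots,S_m$, such that the least size $\kappa_y$ of a large subset of $S_y$ exceeds $|S_x|$ for all $x<y$. Take as domain the disjoint union of $V$, the universes and domains of these models, and the set of all functions from $S_e$ to $\bigcup_yS_y$. Interpret $f(d)$ by application where this is defined, and as $e$ otherwise. Take a full model over this rigid structure.

The first displayed premise holds by Lemma~\ref{lem:size}. A state supports $\zeta_y$ iff $a$ takes fewer than $\kappa_y$ values in $S_e$ in that state. As $\kappa_y\le\kappa_e\le|S_e|$, the second displayed premise is supported and $\zeta_e$ is refuted.
\end{proof}

\begin{lemma}\label{lem:kappa}
If an inquisitive logic contains a sentence $\phi$ that is $\kappa$-coherent for some infinite $\kappa$ but not finitely coherent, then it is not compact over full models.
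\end{lemma}

\begin{proof}
Let $\Phi$ consist of $\beta(V)$ and the sentences $Vc_i$ and $c_i\ne c_j$ for $i<j<\kappa$. In a full model of $\Phi$, all subsets of $S$ of size at most $\kappa$ are small by Lemma~\ref{lem:size}, so $S$ is small. Hence $\Phi$ entails $Sa\to\phi[a]$ over full models.

A finite subset of $\Phi$ mentions at most $m$ of the $c_i$, for some finite $m\geq 1$. Since $\phi$ is not $m$-coherent, we can code a model in which $S$ is large and all subsets of size at most $m$ are small. With $|V|=m$, a full model over this structure supports the finite subset and refutes $Sa\to\phi[a]$.
\end{proof}

The two lemmas, together with Lemma~\ref{lem:test} and Corollary~\ref{cor:rex}, yield the following.

\begin{theorem}\label{thm:full}
In an inquisitive logic that is compact over full models, every sentence is finitely coherent.
\end{theorem}

\begin{corollary}\label{cor:full}
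An inquisitive logic contained in \inqbq\ is compact over full models iff it is equivalent to \inqwq.
\end{corollary}

\section{A dichotomy for first-order questions}\label{sec:dichotomy}

Polar, mention-all and mention-some questions all have first-order support conditions. For questions of this kind we can say more: the countable model property alone implies definability in \inqwq.

The proof of Lemma~\ref{lem:character} does not show this. There we could keep all the worlds when passing to a countable model, whereas now we have no control over the countable countermodel. Until Theorem~\ref{thm:dichotomy}, let $\phi$ be a first-order $\Sigma$-sentence that is not finitely coherent.

\begin{lemma}\label{lem:nokappa}
The sentence $\phi$ is not $\kappa$-coherent for any cardinal $\kappa$.
\end{lemma}

\begin{proof}
For each finite $n$, a first-order sentence says that all states with at most $n$ worlds support $\phi$. By classical compactness, some model $N$ refutes $\phi$ although all its finite states support it. Expand $N^*$ by a sort for the finite states, with the membership relation. For infinite $\kappa$, take a $\kappa^+$-saturated elementary extension. By elementarity, it refutes $\phi$, and each element of the new sort determines a state supporting $\phi$. By saturation, every set of at most $\kappa$ worlds is included in such a state.
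\end{proof}

The \emph{iterated Fr\'echet ideals} $\Fin^k$ on $\omega^k$ are defined as follows. On the one-point set $\omega^0$, let $\Fin^0=\{\emptyset\}$. A set $A\subseteq\omega^{k+1}$ belongs to $\Fin^{k+1}$ iff the section $\{\bar u:(i,\bar u)\in A\}$ belongs to $\Fin^k$ for all but finitely many $i$. We give the power set of a countable set its usual product topology. The next lemma is the finite case of a non-separation theorem of \citet{DSR:09}. We include a proof for completeness.

\begin{lemma}\label{lem:borel}
Let $k\ge1$, and let $\mathcal F\subseteq\mathcal P(\omega^k)$ be a $\boldsymbol\Sigma^0_k$ set disjoint from $\Fin^k$. Then $\omega^k\setminus A\notin\mathcal F$ for some $A\in\Fin^k$.
\end{lemma}

\begin{proof}
Call $C\subseteq2^\omega$ an \emph{$m$-fold limit} if there are clopen sets $C_{\bar u}$, for $\bar u\in\omega^m$, such that $1_C=\lim_{u_1}\cdots\lim_{u_m}1_{C_{\bar u}}$ pointwise, with all the limits existing. The $m$-fold limits form a Boolean algebra. A countable union of them is the limit of its finite partial unions, and so is an $(m+1)$-fold limit. By induction, all $\boldsymbol\Sigma^0_k$ and $\boldsymbol\Pi^0_k$ sets are $k$-fold limits.

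Take a $\boldsymbol\Pi^0_k$ set $C$ that is not $\boldsymbol\Sigma^0_k$ \citep[Theorem 22.4]{Kechris:95}, and represent it in this way. The map $r(x)=\{\bar u:x\in C_{\bar u}\}$ is continuous. If $x\notin C$ then $r(x)\in\Fin^k$, and if $x\in C$ then $\omega^k\setminus r(x)\in\Fin^k$. If the conclusion failed, $C=r^{-1}[\mathcal F]$ would be $\boldsymbol\Sigma^0_k$.
\end{proof}

A \emph{$Z$-rainbow} for $\phi$ is a model that refutes $\phi$, together with a map from its worlds to $Z$ which takes every value on every refuting state. In such a model, a failure of $\phi$ supplies a world for each element of $Z$, much as a failure of $\theta$ supplies a world for each pair of individuals. The following lemma is the main step.

\begin{lemma}\label{lem:rainbow}
If $\inqwq(\phi)$ has the countable model property, then there is an $\omega$-rainbow for $\phi$.
\end{lemma}

\begin{proof}
In a countable model, the quantifiers of $\phi^*$ amount to countable unions and intersections. So there is a finite $k\ge1$, depending only on $\phi^*$, such that the states refuting $\phi$ form a $\boldsymbol\Sigma^0_k$ set in every countable model.

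\medskip\noindent\emph{Step 1: an uncountable model.} By Lemma~\ref{lem:nokappa}, choose models $N_1,\dots,N_k$ refuting $\phi$ in which the least sizes of refuting states are infinite cardinals $\kappa_1<\dots<\kappa_k$. Put $\kappa_0=1$. Let $S_m$ and $B_m$ be the universe and domain of $N_m$.

Let $M$ have a universe $W$ of size $\kappa_k$. Its domain is the disjoint union of the $B_m$, the power set of $W$, and the sets of all functions $W\to S_m$. For $1\le m\le k$, interpret $B_m$ rigidly and interpret further predicates as follows:
\begin{itemize}
\item $E_my$ is true at $w$ iff $y\subseteq W$, $|y|<\kappa_m$ and $w\in y$;
\item for $P\in\Sigma$, $P_m(f,\bar x)$ is true at $w$ iff $P\bar x$ is true at the world $f(w)$ of $N_m$. Here an individual that is not a function $W\to S_m$ is treated as some fixed such function.
\end{itemize}
Let $\phi_m(f)$ be the instance of $\phi$ given by $B_mx$ and the formulas $P_m(f,\bar x)$. Put $\zeta_m:=\forall f\phi_m(f)$ and $\zeta_0:=\bot$. A state of $M$ can be mapped onto a refuting state of $N_m$ iff it has at least $\kappa_m$ worlds. So, for $0\le m\le k$, a state supports $\zeta_m$ iff it has fewer than $\kappa_m$ worlds. It follows that $M$ refutes $\zeta_k$ and supports
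\begin{align*}
\text{(A)}\quad&\forall y\big((E_ly\to\zeta_m)\land(\neg E_ly\to\zeta_m)\to\zeta_m\big)&&(1\le l\le k,\ 0\le m\le k),\\
\text{(B)}\quad&\forall y(E_my\to\zeta_m)&&(1\le m\le k),\\
\text{(C)}\quad&\forall y(E_my\to\zeta_{m-1})\to\zeta_m&&(1\le m\le k).
\end{align*}
Indeed, (A) holds because the sets of size less than $\kappa_m$ are closed under binary unions, (B) holds by the definition of $E_m$, and (C) holds because a set of size at least $\kappa_m$ has a subset of size $\kappa_{m-1}$.

\medskip\noindent\emph{Step 2: a countable model.} By the countable model property, some countable model $M'$, with universe $W'$, supports (A)--(C) and refutes $\zeta_k$. Call a state of $M'$ \emph{$m$-big} if it refutes $\zeta_m$. List the individuals of $M'$ as $d_0,d_1,\dots$, with repetitions if necessary, and let $Y^m_i$ be the set of worlds where $E_md_i$ is true. For $w\in W'$, let $h_m(w)$ be the least $i$ with $w\in Y_i^m$, or $0$ if there is none. We claim that for $m\ge1$:
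$$\text{if $X$ is $m$-big, then $X\cap h_m^{-1}(i)$ is $(m-1)$-big for infinitely many $i$.}$$
Fix $j$. By (B), no subset of a set $Y^m_i$ is $m$-big. By repeated use of (A), the state $X'=X\setminus(Y_0^m\cup\dots\cup Y_j^m)$ is therefore $m$-big. By (C), $X'\cap Y_p^m$ is $(m-1)$-big for some $p$. Split this state successively along $Y^m_0,\dots,Y^m_{p-1}$. By (A), one of the pieces $X'\cap Y^m_p\cap h_m^{-1}(i)$ with $i\le p$ is $(m-1)$-big. This piece is non-empty and included in $X'\cap Y_i^m$, so $i>j$. The claim follows by persistence.

By induction on $m$, the image of an $m$-big state under $(h_m,\dots,h_1)$ is not in $\Fin^m$. For $m=0$ this says that $0$-big states are non-empty, and the claim gives the induction step. Writing $h=(h_k,\dots,h_1)$, we conclude that $h^{-1}[A]$ supports $\zeta_k$ for every $A\in\Fin^k$.

Since $M'$ refutes $\zeta_k$, it refutes $\phi_k(f)$ for some individual $f$. Let $N$ be the countable $\Sigma$-model with universe $W'$ defined by the corresponding interpretation. Then $N$ refutes $\phi$, and
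\begin{equation}\label{eq:ideal}
h^{-1}[A]\text{ supports $\phi$ in $N$, for every }A\in\Fin^k .
\end{equation}

\medskip\noindent\emph{Step 3: the rainbow.} We construct pairwise disjoint sets $A_0,A_1,\ldots\in\Fin^k$ such that each $h^{-1}[\omega^k\setminus A_j]$ supports $\phi$ in $N$. Let $C\in\Fin^k$ be the union of the sets constructed before stage $j$, and put
$$\mathcal F=\{A\subseteq\omega^k: h^{-1}[A\cup C]\text{ refutes $\phi$ in }N\}.$$
The map $A\mapsto h^{-1}[A\cup C]$ is continuous, so $\mathcal F$ is $\boldsymbol\Sigma^0_k$ by the choice of $k$. By \eqref{eq:ideal}, it is disjoint from $\Fin^k$. Lemma~\ref{lem:borel} gives $A\in\Fin^k$ such that $h^{-1}[(\omega^k\setminus A)\cup C]$ supports $\phi$. We may take $A_j=A\setminus C$.

By persistence, every refuting state of $N$ meets each of the disjoint sets $h^{-1}[A_j]$. Sending the worlds of $h^{-1}[A_j]$ to $j$, and all remaining worlds to $0$, gives an $\omega$-rainbow.
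\end{proof}

\begin{lemma}\label{lem:uncountable}
If there is an $\omega$-rainbow for $\phi$, then $\inqwq(\phi)$ does not have the countable model property.
\end{lemma}

\begin{proof}
With $Z$ as a third sort, being a $Z$-rainbow is a first-order condition: the model refutes $\phi$, and for each $z\in Z$ the worlds not sent to $z$ support $\phi$. By the upward L\"owenheim--Skolem theorem there are $Z$-rainbows for arbitrarily large $Z$. Composing with a surjection, we get one for every non-empty set $Z$.

By Lemma~\ref{lem:nokappa}, choose a model refuting $\phi$, with universe $S$, in which all countable states support $\phi$. Take an $(S\times\omega)$-rainbow, and name its domain by a rigid predicate $B'$. Add to the domain a coded copy of the chosen model and a rigid set $V=\omega$. At each world, let $(a,b)$ be the pair assigned to it by the rainbow. The resulting model refutes $\phi^{B'}$ and supports the following premises:
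\begin{enumerate}
\item $\forall x\forall y\big(Sx\land Vy\land\neg(a=x\land b=y)\to\phi^{B'}\big)$;
\item $\beta(V)$;
\item the classical sentence, obtained from $\neg\phi^*$, which says that $S$ is large;
\item a classical sentence saying that a further rigid relation, interpreted here as successor, injects $V$ into a proper subset of itself.
\end{enumerate}
Consider any model that supports these premises and refutes $\phi^{B'}$. By the first premise, every pair in $S\times V$ is a value of $(a,b)$. By the second and third, together with Lemma~\ref{lem:size}, $|S|>|V|$. By the fourth, $V$ is infinite. So the model is uncountable.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For a first-order sentence $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is finitely coherent;
\item $Q$ is equivalent to a sentence of \inqwq;
\item every sentence of $\inqwq(Q)$ is first-order;
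\item $\inqwq(Q)$ has the countable model property;
\item $\inqwq(Q)$ is compact over full models;
\item $\inqwq(Q)$ is axiomatizable over full models.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:complete} leads from (1) to (2), and Proposition~\ref{prop:CG} from (2) to (3). Since fullness is a first-order property of $M^*$, (3) implies (4), (5) and (6). Suppose that (1) fails. Then (5) and (6) fail by Lemmas~\ref{lem:nokappa}, \ref{lem:unbounded} and \ref{lem:test}. If (4) held, Lemma~\ref{lem:rainbow} would give an $\omega$-rainbow for $Q$, contradicting Lemma~\ref{lem:uncountable}.
\end{proof}

For $Q=\existsi x\existsi yRxy$, the sentence $\theta$ is an instance of $Q$. In this case the failure of (5) and (6) gives back the failure of compactness and axiomatizability for \inqbq\ proved by Ciardelli and Kontinen.

\section{Logics with restricted implication}\label{sec:restricted}

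We turn to Open Question 2. First we show that, for extensions of the clant fragment, what has to be preserved is first-order definability.

\begin{theorem}\label{thm:clant}
Let $F$ be a class of formulas that includes the clant fragment, is closed under $\land$ and $\lori$, and contains the instances of its sentences. If $F$ has the countable model property, then $F$ is compact iff it is axiomatizable iff all its sentences are first-order.
\end{theorem}

\begin{proof}
Classes of first-order formulas are compact and axiomatizable. Suppose that a sentence $\phi$ of $F$ is not first-order. Repeat the proof of Lemma~\ref{lem:EF} with no bound on the number of worlds, omitting the constants $c_i$ and taking $\nu:=\existsi x(S_0x\land a\ne x)$. Refuting $\nu$ still means that $a$ takes every value in $S_0$. All sentences used in that proof, and in the proof of Lemma~\ref{lem:test}, are built from clant sentences and instances of $\phi$ by $\land$ and $\lori$. So $F$ is neither compact nor axiomatizable.
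\end{proof}

The operators $\land,\lori,\forall,\existsi$ preserve first-order definability, so only implication remains to be examined.

\begin{definition}
A formula has \emph{definable answers} if there are finitely many two-sorted first-order formulas $\lambda_i(w,\bar u)$ with the following property. In every model and under every assignment, each supporting state is included in a supporting state of the form $\{w:\lambda_i(w,\bar u)\}$, for some $i$ and some worlds and individuals $\bar u$.
\end{definition}

\begin{theorem}\label{thm:safe}
Let $\phi$ be a first-order sentence.
\begin{enumerate}
\item The formula $\chi\to\phi^\iota$ is first-order for all interpretations $\iota$ and all first-order $\chi$ iff $\phi$ is finitely coherent.
\item The formula $\phi^\iota\to\psi$ is first-order for all interpretations $\iota$ and all first-order $\psi$ iff $\phi$ has definable answers.
\end{enumerate}
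\end{theorem}

\begin{proof}
(1) If $\phi$ is finitely coherent, then $\phi^\iota$ is $n$-coherent for some finite $n$, and so is $\chi\to\phi^\iota$. This implication is first-order on $n$ worlds, since there its substates can be listed by $n$ world variables. Hence it is first-order.

Conversely, suppose that $\phi$ is not finitely coherent and that $\beta(V)$ is first-order. Then a first-order theory says that the model is full, $\beta(V)$ is supported, $V$ is infinite and $S$ is large. By Lemmas~\ref{lem:nokappa} and \ref{lem:size}, this countable theory has a model but no countable model, which is impossible.

(2) If an antecedent is first-order and has definable answers, then by persistence the implication need only be checked at the states defined by the $\lambda_i$. This is a first-order condition. Moreover, definable answers pass from $\phi$ to $\phi^\iota$. Given a non-empty state supporting $\phi^\iota$, take one of its worlds $v$ as a further parameter, and apply the $\lambda_i$ in the model that $\iota$ defines on the worlds that agree with $v$ on the extension of $\delta$.

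Conversely, suppose that $\phi$ does not have definable answers. By classical compactness, there are a model $N$ and a state $X$ supporting $\phi$ such that every superset of $X$ definable with parameters in $N^*$ refutes $\phi$. Call the domain of $N$ $B$. Form $M$ by adding a new individual for each state supporting $\phi$, and let $Ey$ be true at $w$ iff $y$ is such a state and $w\in y$. Then $M$ supports
$$\xi:=\phi^B\to\existsi yEy .$$
Let $(M'^*,X')$ be a countable recursively saturated structure elementarily equivalent to $(M^*,X)$, and let $N'$ be its part corresponding to $N$. For an individual $y$ of $M'$, write $E_y$ for the set of worlds where $Ey$ is true. By elementary equivalence, $X'$ and all the $E_y$ support $\phi$ in $N'$, while all supersets of $X'$ definable in $N'^*$ refute it.

We build, by a back-and-forth construction, an automorphism $j$ of $N'^*$ such that $j[X']\not\subseteq E_y$ for every $y$. Recursive saturation provides the usual extension steps. It remains to show how to take care of one $y$, given a finite partial elementary map $\bar c\mapsto\bar d$ of $N'^*$. For this it suffices to realize the recursive type
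$$\{w\in X',\ v\notin E_y\}\cup\{\lambda(w,\bar c)\leftrightarrow\lambda(v,\bar d):\lambda\text{ a formula evaluated in }N'^*\}.$$
Consider finitely many formulas $\lambda$. Let $\lambda'(w,\bar c)$ say that they have the same truth values at $w$ as at some element of $X'$. This is a Boolean combination of the given formulas, and it defines a superset of $X'$, which therefore refutes $\phi$. As the map is elementary, the state defined by $\lambda'(v,\bar d)$ also refutes $\phi$. So it contains some $v\notin E_y$, and this $v$ is matched by some $w\in X'$ on the given formulas. The type is thus finitely satisfiable, and hence realized.

The state $j[X']$ supports $\phi^B$ and refutes $\existsi yEy$. So $M'$ refutes $\xi$, and $\xi$ is not first-order.
\end{proof}

The theorem suggests the following fragment. Here $\alpha$ ranges over classical formulas and $\rho$ over rex formulas:
\begin{align*}
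\pi\;&::=\;\alpha\mid\forall\bar x?\alpha\mid\pi\land\pi\mid\pi\lori\pi\mid\existsi x\pi\mid\alpha\to\pi,\\
\phi\;&::=\;\rho\mid\phi\land\phi\mid\phi\lori\phi\mid\forall x\phi\mid\existsi x\phi\mid\pi\to\phi .
\end{align*}
It contains, for example, the dependency $\forall x?Px\to\existsi xRx$.

\begin{corollary}
The formulas $\phi$ of this grammar form a compact fragment of \inqbq\ that includes the clant and rex fragments, and whose finite entailments are recursively enumerable.
\end{corollary}

\begin{proof}
Each $\pi$ is first-order and has definable answers. For $\alpha$, take the set of $\alpha$-worlds. For $\forall\bar x?\alpha$, take the sets of worlds that agree with a given world on the extension of $\alpha$. For $\land$, intersect the answers, and for $\lori$, combine the two lists. For $\existsi x$, treat $x$ as a parameter. For $\alpha\to\pi$, add the $\neg\alpha$-worlds to each answer to $\pi$. Together with Proposition~\ref{prop:CG} and the proof of Theorem~\ref{thm:safe}(2), this gives a computable first-order translation of the fragment.
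\end{proof}

Finally, consider the NNIL fragment, in which negation is primitive and antecedents contain no implications.

\begin{proposition}
The NNIL fragment of \inqbq\ is not compact.
\end{proposition}

\begin{proof}
\citet{CK:26} show that $\theta$ follows from
$$\dep ab\land\dep ba\land\existsi x(x\ne b)\to\existsi x(x\ne a)$$
together with the classical sentences saying that there are at least $n$ individuals, and from no finite subset of these premises. Classical sentences can be written with $\neg,\land,\forall$. Moreover, $\dep ab$ is equivalent to $\forall x\existsi y\neg(a=x\land b\neq y)$, and symmetrically for $\dep ba$. After these replacements, the whole example lies in the NNIL fragment.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

The system \inqwq\ was obtained by removing one operator from \inqbq. We have shown that it also has an intrinsic description: among logics of questions closed under substitution, the connectives and the universal quantifier, it is the only one that combines the L\"owenheim--Skolem property with compactness or axiomatizability. Finite coherence, which had served as a tool for proving completeness, is necessary for such a meta-theory. A logic that is to keep this meta-theory and express more questions must restrict implication, and Theorem~\ref{thm:safe} says which first-order questions can be used freely on either side of it.

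Three problems remain open. The first is whether the words ``over full models'' can be removed from Theorem~\ref{thm:dichotomy}. Equivalently, is there a first-order question outside \inqwq\ whose addition preserves compactness or axiomatizability? We have shown only that the resulting logic would lack the countable model property, and that it could not be combined with the clant fragment under $\lori$ without losing both properties.

The second is whether the countable model property can replace the L\"owenheim--Skolem property in Theorem~\ref{thm:lindstrom}. By Theorem~\ref{thm:dichotomy}, it can for logics generated by first-order questions. Our argument uses the bounded Borel complexity of such questions, and it does not extend to arbitrary ones.

The third concerns the first-order formulas of \inqbq. By Theorem~\ref{thm:clant}, they form the largest fragment of the kind considered there that is compact and has the countable model property. Does this fragment have, up to equivalence, a recursive syntax with a computable first-order translation?

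\begin{thebibliography}{99}

\bibitem[Barlag et~al.(2026)]{Barlag:26}
T.~Barlag, N.~Fr\"ohlich, M.~Hannula, P.~G. Kolaitis, J.~Kontinen, A.~Meier and J.~V\"a\"an\"anen (2026). Aspects of coherence in dependence logic. arXiv:2605.31269.

\bibitem[Chang and Keisler(1990)]{ChangKeisler:90}
C.~C. Chang and H.~J. Keisler (1990). \emph{Model Theory}, third edition. North-Holland.

\bibitem[Ciardelli(2023)]{Ciardelli:23}
I.~Ciardelli (2023). \emph{Inquisitive Logic: Consequence and Inference in the Realm of Questions}. Trends in Logic 60. Springer.

\bibitem[Ciardelli and Conti(2026)]{CC:26}
I.~Ciardelli and S.~Conti (2026). Labelled sequents for inquisitive first-order modal logic. arXiv:2606.31868.

\bibitem[Ciardelli and Grilletti(2022)]{CG:22}
I.~Ciardelli and G.~Grilletti (2022). Coherence in inquisitive first-order logic. \emph{Annals of Pure and Applied Logic} 173, 103155.

\bibitem[Ciardelli and Kontinen(2026)]{CK:26}
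I.~Ciardelli and J.~Kontinen (2026). Inquisitive first-order logic is neither compact nor recursively axiomatizable. arXiv:2603.20845.

\bibitem[Debs and Saint~Raymond(2009)]{DSR:09}
G.~Debs and J.~Saint~Raymond (2009). Filter descriptive classes of Borel functions. \emph{Fundamenta Mathematicae} 204, 189--213.

\bibitem[Ebbinghaus et~al.(1994)]{EFT:94}
H.-D. Ebbinghaus, J.~Flum and W.~Thomas (1994). \emph{Mathematical Logic}, second edition. Springer.

\bibitem[Engstr\"om and Kontinen(2026)]{EK:26}
F.~Engstr\"om and J.~Kontinen (2026). Intuitionistic implication in elementary team logics. arXiv:2609.15216.

\bibitem[Galliani(2019)]{Galliani:19}
P.~Galliani (2019). Characterizing downwards closed, strongly first-order, relativizable dependencies. \emph{Journal of Symbolic Logic} 84, 1136--1167.

\bibitem[Grilletti(2021)]{Grilletti:21}
G.~Grilletti (2021). Completeness for the classical antecedent fragment of inquisitive first-order logic. \emph{Journal of Logic, Language and Information} 30, 725--751.

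\bibitem[Hyttinen et~al.(2024)]{HPQ:24}
T.~Hyttinen, J.~Puljuj\"arvi and D.~E. Quadrellaro (2024). On the model theory of second-order objects. arXiv:2405.03785.

\bibitem[Kechris(1995)]{Kechris:95}
A.~S. Kechris (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Kontinen(2013)]{Kontinen:13}
Jarmo Kontinen (2013). Coherence and computational complexity of quantifier-free dependence logic formulas. \emph{Studia Logica} 101, 267--291.

\bibitem[Kontinen and Ciardelli(2026)]{KC:26}
J.~Kontinen and I.~Ciardelli (2026). On the expressive power of inquisitive team logic and inquisitive first-order logic. arXiv:2603.08646.

\bibitem[Lindstr\"om(1966)]{Lindstrom:66}
P.~Lindstr\"om (1966). First order predicate logic with generalized quantifiers. \emph{Theoria} 32, 186--195.

\bibitem[Lindstr\"om(1969)]{Lindstrom:69}
P.~Lindstr\"om (1969). On extensions of elementary logic. \emph{Theoria} 35, 1--11.

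\bibitem[Litak and Sano(2025)]{LitakSano:25}
T.~Litak and K.~Sano (2025). Bounded inquisitive logics: sequent calculi and schematic validity. arXiv:2507.13946.

\bibitem[Olkhovikov et~al.(2021)]{OBZ:21}
G.~Olkhovikov, G.~Badia and R.~Zoghifard (2021). A Lindstr\"om theorem for intuitionistic first-order logic. arXiv:2103.17024.

\bibitem[Shelah(1975)]{Shelah:75}
S.~Shelah (1975). Generalized quantifiers and compact logic. \emph{Transactions of the American Mathematical Society} 204, 342--364.

\bibitem[Shelah and V\"a\"an\"anen(2020)]{SV:20}
S.~Shelah and J.~V\"a\"an\"anen (2020). Positive logics. arXiv:2008.01145.

\bibitem[Trakhtenbrot(1950)]{Trakhtenbrot:50}
B.~A. Trakhtenbrot (1950). The impossibility of an algorithm for the decision problem on finite classes. \emph{Doklady Akademii Nauk SSSR} 70, 569--572.

\end{thebibliography}

\end{document}
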